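\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\Count}{\texttt{Count}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\mmax}{m_{\max}}

\title{Succinct Dynamic Graphs:\\ Escaping the Two-Index Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a dynamic graph with $n$ vertices and $m$ edges can be stored in
\[
\log\binom{\binom n2}{m}+O(\log^4 n)
\]
bits, for every $m$, while supporting edge insertions, edge deletions, adjacency queries, and neighbor enumeration in $\polylog n$ worst-case time per update or answer. The data structure is deterministic and has no lookup tables. The best previous dynamic solution, due to Kuszmaul and Kuszmaul, is faster, but it requires $m=n^{2-\Omega(1)}$ and guarantees a redundancy no smaller than $O(m\log\log n)$ bits. A randomized variant of our structure also supports degree queries, with expected redundancy $\mmax^{5/6}\polylog n$ on graphs with at most $\mmax$ edges.

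The main building block is a history-independent structure that we call the \emph{projection tower}. It can be searched in several orders at once, yet it stores a set of $L$-bit strings within $O(L^2)$ bits of the information-theoretic optimum.
\end{abstract}

\section{Introduction}

How much memory does a graph need if we want to both edit it and walk around in it? This paper answers the question up to a polylogarithmic number of bits.

A \defn{dynamic graph representation} maintains a simple graph on a fixed set of $n$ vertices under edge insertions and deletions. It must test whether two vertices are adjacent, and it must list the neighbors of a given vertex. Let $m$ be the current number of edges and let $N=\binom n2$. Any representation needs $\log\binom Nm$ bits, and the number of further bits that it uses is its \defn{redundancy}.

In the static setting, Farzan and Munro \cite{FM13} come within a factor $1+\varepsilon$ of the optimum with query time $O(1/\varepsilon)$, and they also support degree queries. They prove that constant query time is incompatible with lower-order redundancy, unless the graph is very sparse or very dense. For the related problem of storing a binary relation, the binary relation wavelet tree of Barbay, Claude, and Navarro \cite{BCN13} is within a factor of about $1.272$ of the optimum, and Farzan, Gagie, and Navarro \cite{FGN14} achieve a factor $1+o(1)$.

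Less is known in the dynamic setting. One can store the adjacency lists as a dynamic string \cite{NN14,MNV15}, but this pays for the order within each list and can lose a constant factor or more. A dynamic version of the Farzan--Munro result was obtained only this year, by Kuszmaul and Kuszmaul \cite{KK26}. For $m=n^{2-\Omega(1)}$ and $\varepsilon=\Omega(\log\log n/\log n)$, they achieve a factor $1+\varepsilon$ with $O(1/\varepsilon)$ amortized time. At the space-efficient end of their tradeoff, the redundancy is $O(\log\log n)$ bits per edge. This leaves open whether a dynamic graph can be stored with $o(1)$ wasted bits per edge, even with polylogarithmic time per operation.

\paragraph{The two-index bottleneck.}
An edge may be paid for only once, but it must be found from both of its endpoints. The natural approach is to file each edge under one endpoint, and to add a sparse secondary index that leads back from the other. Thinning this index by a factor $t$ slows the queries by a factor $t$. With polylogarithmic time, such a design cannot hope to waste fewer than $m/\polylog n$ bits. We call this obstacle the \defn{two-index bottleneck}.

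\paragraph{This paper: Polylogarithmic redundancy at every density.}
We show that the second index can be had almost for free. A \defn{next-neighbor query} $(u,v)$ returns the smallest neighbor of $u$ that is at least $v$, if there is one. Such queries both test adjacency and enumerate neighborhoods.

\begin{theorem}\label{thm:main}
On a word RAM with $\Theta(\log n)$-bit words, there is a deterministic dynamic graph representation with the following properties.
\begin{itemize}
\item Edge insertions, edge deletions, and next-neighbor queries take $\polylog n$ worst-case time.
\item It occupies $\log\binom Nm+O(\log^4 n)$ bits, where $m$ is the current number of edges. An operation uses $\polylog n$ further bits while it runs.
\item It has no lookup tables, and its contents depend only on the current graph.
\end{itemize}
The same holds for directed graphs, with $N=n(n-1)$ and with queries for both in-neighbors and out-neighbors.
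\end{theorem}

We know of no earlier representation, even a static one, that has polylogarithmic query time and redundancy $m^{1-\Omega(1)}+\polylog n$ for all $m$. The price is time. The exponent in our $\polylog n$ is a large constant that we have not optimized, so our operations are slower than those of \cite{KK26}.

We can also support degree queries. Here we do not reach polylogarithmic redundancy, but we still beat the bottleneck by a polynomial factor.

\begin{theorem}\label{thm:degree}
Given a bound $\mmax$ on the number of edges, there is a randomized representation of a dynamic undirected graph that supports updates, adjacency queries, degree queries, and neighbor enumeration in $\polylog n$ worst-case time per update or answer. Its answers are always correct. After any fixed sequence of updates, its expected size is $\log\binom Nm+\mmax^{5/6}\polylog n$ bits.
\end{theorem}

\paragraph{The main technical building block: One encoding with many search orders.}
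Both theorems rest on a data structure for tuples, which also gives the following.

\begin{proposition}[Summary of Proposition \ref{prop:tower}]\label{prop:summary}
A dynamic set $S$ of tuples of total length $L$ bits can be stored in $\log\binom{2^L}{|S|}+O(L^2)$ bits, so that updates take $\poly(L)$ time, and so that the tuples having a given value in any one attribute can be listed in $\poly(L)$ time each.
\end{proposition}

\paragraph{The role of history independence.}
Our method comes from the work of Kuszmaul, Liang, and Zhou \cite{KLZ25} on rank/select dictionaries. They begin with a \defn{history-independent} structure, whose shape is a function of its contents. They describe it as a tree of variables, each with a simple conditional distribution. They then turn this tree into bits, using the spillover representation of P\v{a}tra\c{s}cu \cite{Pat08} and the adapters of Li, Liang, Yu, and Zhou \cite{LLYZ23}.

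A single such tree gives a single search order. We use a tower of trees, each encoded \emph{relative to} the one below it, and we let the order drift by one bit per level. For pairs, the resulting sets are those of the binary relation wavelet tree \cite{BCN13}. The difference is that we address their elements by name, not by position. An update then shifts nothing, and it disturbs only one path in each tree.

Section \ref{sec:tower} defines the tower. Section \ref{sec:info} shows that its levels together cost no more than the optimum, and Section \ref{sec:ram} encodes it in memory. Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:degree} proves Theorem \ref{thm:degree} by hiding the upper levels of the tower inside the lower ones.

\section{Preliminaries and Formalization of Proposition \ref{prop:summary}}

\paragraph{Preliminaries.}
We write $[k]=\{0,\dots,k-1\}$, and $\log$ is to base $2$. A data structure is a bit string stored in a prefix of the memory. Words are long enough to address this string, and arithmetic on longer numbers is simulated in polynomial time.

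For a set $X$ of binary strings of equal length, $X[u]$ is the number of strings in $X$ that begin with $u$. The \defn{path counts of $X$ along $x$} are the numbers $X[u]$ for all prefixes $u$ of $x$. By subtraction, they also give the counts of the siblings of these prefixes.

Suppose that a string $Z$ is to be replaced by $Z'$. A \defn{patch} is a set $D$ of positions of $Z'$ such that every position of $Z'$ outside $D$ is also a position of $Z$ and holds the same symbol in both. A \defn{small change} alters the length by $\poly(L)$, and is specified by a patch of size $\poly(L)$ together with the new symbols. We always compute a small change from the old memory before writing any of it.

\paragraph{The main technical building block.}
A \defn{layout} is a linear order on the positions $1,\dots,L$. For $s\in\{0,1\}^L$, let $\key_\ell(s)$ consist of the bits $s_1,\dots,s_\ell$, listed in the order of the layout. For $S\subseteq\{0,1\}^L$ and $0\le\ell\le L$, define
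\[
P_\ell=\{\key_\ell(s):s\in S\},\qquad \Count(\ell,u)=P_\ell[u].
\]

\begin{proposition}[Compressed projection towers]\label{prop:tower}
For every $L\ge1$ and every layout, there is a deterministic data structure for a set $S\subseteq\{0,1\}^L$ with the following properties.
\begin{itemize}
\item It is a string of at most $\log\binom{2^L}{|S|}+O(L^2)$ bits that depends only on $S$.
\item Insertions, deletions, and $\Count$ queries take $\poly(L)$ worst-case time and working space. Each update makes a small change.
\item It needs no lookup tables, and the empty structure is built in $\poly(L)$ time.
\end{itemize}
\end{proposition}

To deduce Proposition \ref{prop:summary}, write a tuple as $s=a_1a_2\cdots a_k$, and let the layout list the attributes in reverse order, much as in the positional Burrows--Wheeler transform \cite{Dur14}. At the level where attribute $i$ ends, the keys have the form $a_ia_{i-1}\cdots a_1$. We list those that begin with a given $a_i$ by depth-first search, and we extend each of them level by level. A $\Count$ query tells us whether a branch is empty, so the delay between answers is $\poly(L)$.

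\section{The (Uncompressed) Projection Tower}\label{sec:tower}

Going from level $\ell$ to level $\ell+1$ inserts one bit into each key, at a place fixed by the layout. Write a key of level $\ell$ as $zy$, split at this place. Its two possible \defn{extensions} are $z0y$ and $z1y$. A key lies in $P_\ell$ exactly when at least one of its extensions lies in $P_{\ell+1}$. Define
\[
A_\ell=\{zy: z0y\in P_{\ell+1}\},\qquad
B_\ell=\{zy: z0y\in P_{\ell+1}\text{ and }z1y\in P_{\ell+1}\}.
\]
Then $B_\ell\subseteq A_\ell\subseteq P_\ell$, and these three sets determine $P_{\ell+1}$. The \defn{projection tower} consists of $P_0$, which is one bit of information, and the sets $A_\ell,B_\ell$ for $\ell<L$. Throughout, ``lower'' levels are those with smaller $\ell$.

\paragraph{Core properties.}
The first property is that one path at level $\ell+1$ depends on only one path at level $\ell$. Without it, the cost of decoding would grow exponentially with the level.

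\begin{lemma}\label{lem:path}
The path counts of $P_{\ell+1}$ along $z0y$ and along $z1y$ can be computed from the path counts of $P_\ell$, $A_\ell$, and $B_\ell$ along $zy$.
\end{lemma}
\begin{proof}
Keys in $B_\ell$ have two extensions, and the other keys in $P_\ell$ have one. Hence $P_{\ell+1}[u]=P_\ell[u]+B_\ell[u]$ for each prefix $u$ of $z$. For each prefix $v$ of $y$,
\[
P_{\ell+1}[z0v]=A_\ell[zv],\qquad
P_{\ell+1}[z1v]=P_\ell[zv]-A_\ell[zv]+B_\ell[zv].\qedhere
\]
\end{proof}

The second property is that updates are local.

\begin{lemma}\label{lem:local}
Inserting or deleting $s$ affects $P_\ell$, $A_\ell$, and $B_\ell$ only in the membership of $\key_\ell(s)$. The new memberships can be found with $O(L)$ $\Count$ queries on the old set, all at levels $\ell$ and above.
\end{lemma}
\begin{proof}
The claim for $P_\ell$ is immediate. The claims for $A_\ell$ and $B_\ell$ follow, since $\key_{\ell+1}(s)$ is an extension of $\key_\ell(s)$. To find the new memberships, work down from level $L$. One extension of $\key_\ell(s)$ has just been treated. The other is unaffected, and we look it up.
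\end{proof}

\section{A Space-Efficient Encoding in the Information Model}\label{sec:info}

In the information model of \cite{KLZ25}, an object is described by a sequence of variables. Each variable has a distribution determined by the earlier ones, and a value of probability $q$ costs $\log(1/q)$ bits. The distributions only define the code; nothing is assumed about the input.

\paragraph{Encoding one subset.}
Suppose that $P$ and $|A|$ are known, and that we wish to describe $A\subseteq P$. We visit the internal nodes $u$ of the complete binary trie from the top down. Let
\[
p=P[u],\qquad p_0=P[u0],\qquad p_1=P[u1],\qquad a=A[u].
\]
The variable at $u$ is $j=A[u0]$, and we give it the hypergeometric distribution
\begin{equation}\label{eq:q}
q_j=\binom{p_0}{j}\binom{p_1}{a-j}\Big/\binom pa .
\end{equation}
The costs telescope to $\log\binom{|P|}{|A|}$. If the membership of one key changes, in $A$ or in $P$ or in both, then only the variables and distributions on the path to that key change.

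\paragraph{Space usage.}
We encode $A_\ell$ as a subset of $P_\ell$, and $B_\ell$ as a subset of $A_\ell$. Apart from the cardinalities, level $\ell$ then costs
\[
C_\ell=\log\binom{|P_\ell|}{|A_\ell|}+\log\binom{|A_\ell|}{|B_\ell|}
\]
bits. The next lemma, a counting argument in the style of the method of types, says that nothing is lost.

\begin{lemma}\label{lem:count}
For every $0\le\ell_0\le L$,
\[
\log\binom{2^{\ell_0}}{|P_{\ell_0}|}+\sum_{\ell=\ell_0}^{L-1}C_\ell\ \le\ \log\binom{2^L}{|S|}.
\]
\end{lemma}
\begin{proof}
Choose any $P'_{\ell_0}\subseteq\{0,1\}^{\ell_0}$ of size $|P_{\ell_0}|$. For $\ell=\ell_0,\dots,L-1$, choose any $A'_\ell\subseteq P'_\ell$ of size $|A_\ell|$ and any $B'_\ell\subseteq A'_\ell$ of size $|B_\ell|$. Form $P'_{\ell+1}$ from the $0$-extensions of $A'_\ell$ and the $1$-extensions of $(P'_\ell\setminus A'_\ell)\cup B'_\ell$. It has size $|P_\ell|+|B_\ell|=|P_{\ell+1}|$, so the process can continue. It ends with a subset of $\{0,1\}^L$ of size $|S|$, from which all the choices can be recovered. The left side of the inequality is the logarithm of the number of choices.
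\end{proof}

\section{A Space-Efficient Encoding in the Word RAM Model}\label{sec:ram}

We now turn this description into bits. The entropy encoders of \cite{KLZ25} use tables of size polynomial in the number of keys, which we cannot afford. We replace the tables with numerical computation.

\subsection{Preliminaries: Adapters and Binomial Sums}

\paragraph{Subroutine 1: Adapters.}
Plain concatenation moves all of the second string when the first one grows. Adapters \cite{LLYZ23} avoid this. We use the following table-free form, proved in Appendix \ref{app:adapter}.

\begin{lemma}\label{lem:match}
For any two intervals $I,J\subseteq[2^\lambda]$ of equal size, there is a bijection $\mu_{I,J}:I\to J$ that can be evaluated and inverted in $\poly(\lambda)$ time. Let $I',J'$ be another such pair, and let $X=(I\triangle I')\cup(J\triangle J')$. In time $\poly(\lambda,|X|)$, one can list at most $(\lambda+1)|X|$ pairs of $\mu_{I',J'}$ such that all its other pairs belong to $\mu_{I,J}$.
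\end{lemma}

We always have $\lambda=O(L)$. For strings $Z_0,Z_1$ of lengths $M_0,M_1$, their \defn{join} $Z_0\bowtie Z_1$ is the following string of length $M_0+M_1$. It begins with $Z_0$, and it holds symbol $i$ of $Z_1$ at position $\mu_{[M_1],[M_0,M_0+M_1)}(i)$. Given the two lengths, we can translate positions in either direction in $\poly(L)$ time.

\begin{lemma}\label{lem:join}
Suppose that $Z_0$ and $Z_1$ change with patches $D_0$ and $D_1$, and that each length changes by at most $g$. Then the join has a patch of size at most $|D_0|+|D_1|+O(Lg)$, computable in time $\poly(L,g,|D_0|+|D_1|)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:match}, where $|X|\le4g$. Take $D_0$, the image of $D_1$ under the new bijection, and the positions occurring in the listed pairs. Any other position has the same source as before, and this source holds the same symbol.
\end{proof}

To \defn{bundle} $t=\poly(L)$ strings, we write their lengths in a fixed-size header of $O(tL)$ bits, followed by $(\cdots(Z_1\bowtie Z_2)\bowtie\cdots)\bowtie Z_t$. Any bit of any part can be located in $\poly(L)$ time. Patch sizes only add up in Lemma \ref{lem:join}, so small changes to the parts give a small change to the bundle.

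\paragraph{Subroutine 2: Binomial sums.}
Fix the parameters
\[
s=4L+10,\qquad \eta=2^{-s},\qquad \theta=2^{-2L-2}.
\]
The following lemma is proved in Appendix \ref{app:sums}. Smooth approximations of binomial sums have been used for similar purposes in \cite{GGN10,Yu20}.

\begin{lemma}\label{lem:sums}
For $p\le2^L$, the following can be computed deterministically in $\poly(L)$ time:
\begin{enumerate}
\item a floating-point approximation of $\binom pa$ with relative error at most $\eta/4$;
\item for the distribution \eqref{eq:q} and any $j$, a rational $F_j$ with $\bigl|F_j-\sum_{i<j}q_i\bigr|\le\eta$.
\end{enumerate}
\end{lemma}

\subsection{Encoding One Subset}

The core of the construction is the next lemma. Its encoding does not contain $P$, and an operation needs to know $P$ along only one path.

\begin{lemma}\label{lem:subset}
For $\ell\le L$ and $A\subseteq P\subseteq\{0,1\}^\ell$, there is a string $E(P,A)$ of at most $\log\binom{|P|}{|A|}+O(L)$ bits with the following property. Given $x\in\{0,1\}^\ell$, the path counts of $P$ along $x$, and read access to $E(P,A)$, we can compute each of the following in $\poly(L)$ time:
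\begin{enumerate}
\item the path counts of $A$ along $x$;
\item a small change from $E(P,A)$ to $E(P',A')$, for any $A'\subseteq P'$ that differ from $A$ and $P$ only in the membership of $x$.
\end{enumerate}
\end{lemma}

We define $E(P,A)$ here and implement the operations in Section \ref{sec:ops}. As in the spillover representation \cite{Pat08}, each trie node $u$ is represented by a \defn{memory} $Z_u\in\{0,1\}^M$ and a \defn{spill} $k_u\in[K]$. The sizes $M$ and $K$ depend only on $p=P[u]$, $a=A[u]$, and the height $h$ of $u$.

\paragraph{Step 1: Choosing the sizes.}
Let $\gamma_h=1+4^h\theta\le5/4$. For $h\ge1$ and $y=4^{h-1}\theta$, we have $\gamma_{h-1}^2\le1+3y$ and $\gamma_h=1+4y$. Hence
\begin{equation}\label{eq:gamma}
\gamma_h\ge(1+\theta/2)\,\gamma_{h-1}^2 .
\end{equation}
Using Lemma \ref{lem:sums}, fix an algorithm that returns a floating-point number $T=T(h,p,a)$ with
\[
\gamma_h\binom pa\le T\le(1+\eta)\gamma_h\binom pa .
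\]
Define
\[
M=\max\{0,\lfloor\log T\rfloor-s\},\qquad K=\lfloor T/2^M\rfloor,\qquad \tau=\min\{M,3s\},\qquad \beta=M-\tau .
\]
Then $2^MK\le T$ and $1\le K<2^{s+1}$. If $M>0$, then $T\ge2^{M+s}$. At a leaf we have $\binom pa=1$, so $M=0$ and $K=1$, and the representation is empty.

The first $\beta$ bits of $Z_u$ are its \defn{body}. The last $\tau$ bits, together with $k_u$, encode an integer $H\in[2^\tau K]$ that we call the \defn{head}.

\paragraph{Step 2: Filling the body.}
Let $u$ be an internal node, and let $j=A[u0]$. The sizes $M_0,K_0,M_1,K_1$ of its children are functions of $j$, given $h,p_0,p_1,a$. Form the join $Y=Z_{u0}\bowtie Z_{u1}$. The body is the first $\beta$ bits of $Y$, padded with zeros if $Y$ is shorter. This leaves
\[
e_j=\max\{0,M_0+M_1-\beta\}
\]
bits of $Y$ and the two spills. We pack these into one integer in $[w_j]$, where $w_j=2^{e_j}K_0K_1$.

\paragraph{Step 3: Filling the head.}
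We set $H$ to be this integer plus an offset $o_j$, which the next claim provides.

\begin{claim}\label{clm:offset}
There are integers $0\le o_0\le\dots\le o_{a+1}\le2^\tau K$, each computable from $h,p_0,p_1,a$ and its index in $\poly(L)$ time, such that $o_{j+1}-o_j\ge w_j$ whenever $q_j>0$.
\end{claim}
\begin{proof}
Define
\[
\Lambda=\frac{T}{2^\beta(1+\theta/8)},\qquad G_j=F_j+(3j+1)\eta,\qquad o_j=\lfloor\Lambda G_j\rfloor .
\]
These numbers have $\poly(L)$ bits, since $T/2^\beta<2^{4s+1}$. We have $G_0\ge0$ and $G_{j+1}-G_j\ge q_j+\eta$. As $w_j$ is an integer, the bound on the gaps follows once we show that $w_j\le\Lambda(q_j+\eta)$. There are two cases.
\begin{itemize}
\item If $M_0+M_1\ge\beta$, then \eqref{eq:q} and \eqref{eq:gamma} give
\[
w_j=\frac{2^{M_0}K_0\cdot2^{M_1}K_1}{2^\beta}
\le\frac{(1+\eta)^2\gamma_{h-1}^2\,q_j\binom pa}{2^\beta}
\le\frac{(1+\eta)^2}{1+\theta/2}\cdot\frac{q_jT}{2^\beta}\le\Lambda q_j .
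\]
\item If $M_0+M_1<\beta$, then $\beta>0$, so $\tau=3s$ and $T\ge2^{M+s}$. Hence $\Lambda\ge2^{4s-1}$, and
\[
w_j=K_0K_1<2^{2s+2}\le2^{3s-1}\le\Lambda\eta .
\]
\end{itemize}
It remains to bound $o_{a+1}$. Since $a\le2^L$, we have $G_{a+1}\le1+8\cdot2^L\eta\le1+\theta/32$, and therefore $\Lambda G_{a+1}\le(1-\eta)T/2^\beta$. If $M=0$, then $o_{a+1}\le\lfloor T\rfloor=2^\tau K$. If $M>0$, then $2^\tau K\ge(T/2^\beta)(1-2^M/T)\ge(1-\eta)T/2^\beta$.
\end{proof}

\paragraph{Space usage.}
The string $E(P,A)$ consists of $|A|$ in $L+1$ bits, the spill of the root in $s+1$ bits, and the memory of the root. Since $2^M\le T<2\binom{|P|}{|A|}$, it has the length claimed in Lemma \ref{lem:subset}.

\subsection{Queries and Updates}\label{sec:ops}

\paragraph{Decoding a path.}
Let $u$ be a proper prefix of $x$. Suppose that we know $A[u]$ and $k_u$ and can read any bit of $Z_u$, as is the case at the root. The path counts of $P$ give $p,p_0,p_1$. We read the last $\tau$ bits of $Z_u$ to obtain $H$, and we find by binary search the index $j$ with $o_j\le H<o_{j+1}$. This gives $A[u0]=j$ and $A[u1]=a-j$, and hence the sizes of both children. Unpacking $H-o_j$ gives their spills and the $e_j$ leftover bits.

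We can now read the memory of either child. Each of its bits sits at a known position of $Y$, so it is either a leftover bit or a bit of the body of $Z_u$. A read at depth $i$ thus takes at most $i$ address translations. We make $O(L)$ reads at each node of the path, for a total time of $\poly(L)$. This proves part 1 of Lemma \ref{lem:subset}.

\paragraph{Computing the new representation.}
We first decode the path to $x$. Nodes off this path keep their representations, and the new counts on the path differ from the old ones by known amounts in $\{-1,0,1\}$. We process the path from the leaf upward, using primes for new values. At each node we compute the new spill, together with a procedure that reads any bit of the new memory.

At node $u$, we have this information for the child on the path by induction. For the other child, we have it from the decoding. So we can read the new join $Y'$, and we compute and keep the new head. A read of $Z'_u$ then returns a bit of the head, returns a padding zero, or makes \emph{one} read of a child. Every read therefore takes $\poly(L)$ time.

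\paragraph{Computing the patch.}
The binomial coefficients $\binom{p'}{a'}$ and $\binom pa$ are within a factor $2^L$ of each other. So $M$ and $\beta$ change by $O(L)$ at every node. Suppose that we have a patch $D$ for the child of $u$ on the path. Lemma \ref{lem:join} gives a patch of size $|D|+O(L^2)$ for the join. As a patch for $Z_u$, take the positions of $Z'_u$ that
\begin{itemize}
\item belong to the patch for the join, or
\item lie in $[\,|Y'|,|Y|\,)$, or
\item are at least $\min\{\beta,\beta'\}$.
\end{itemize}
The last two groups have size $O(L)$. Any other position lies in both the old and the new body. It holds either an unchanged bit of the join, or a padding zero both times.

We thus reach the root with a patch of size $O(L^3)$. We add the header of $E$, and we obtain the new bits from the reading procedure. This completes the proof of Lemma \ref{lem:subset}.

\subsection{Putting the Pieces Together}

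\begin{proof}[Proof of Proposition \ref{prop:tower}]
We store the bit $|P_0|$ and a bundle of the $2L$ strings $E(P_\ell,A_\ell)$ and $E(A_\ell,B_\ell)$. All of this is a function of $S$. By Lemma \ref{lem:subset} and Lemma \ref{lem:count} with $\ell_0=0$, the total length is at most $\log\binom{2^L}{|S|}+O(L^2)$. When $S$ is empty, every root has $M=0$ and $K=1$, so initialization takes $\poly(L)$ time.

To answer $\Count(\ell,u)$, extend $u$ arbitrarily to a string $x_\ell$ of length $\ell$. For $i=\ell-1,\dots,0$, let $x_i$ be the string of which $x_{i+1}$ is an extension. We know the count of $P_0$. Given the path counts of $P_i$ along $x_i$, two applications of Lemma \ref{lem:subset} give those of $A_i$ and $B_i$. Lemma \ref{lem:path} then gives the path counts of $P_{i+1}$ along $x_{i+1}$. After $\ell$ rounds we have the answer.

To insert or delete a string, we find the new memberships by Lemma \ref{lem:local}, and we decode the old path counts along its key at every level. Lemma \ref{lem:subset} gives a small change to each of the $2L$ strings, and hence a small change to the bundle.
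\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\paragraph{Splitting the graph into pieces.}
Use the binary expansion of $n$ to cut $[n]$ into $O(\log n)$ consecutive intervals whose sizes are decreasing powers of two. We partition the $N$ vertex pairs into $O(\log^2n)$ \defn{pieces}. Each piece is identified with a full grid of \defn{rows} $x\in\{0,1\}^r$ and \defn{columns} $y\in\{0,1\}^c$.
\begin{itemize}
\item For any two intervals, the pairs between them form a piece. The rows are the vertices of the smaller interval, and the columns are the vertices of the larger one.
\item For an interval of size $2^e$, name its vertices by $e$-bit strings. For each $0\le c<e$, the pairs $\{\pi0v,\pi1y\}$ with $|v|=|y|=c$ form a piece. Such a pair has row $x=\pi v$ and column $y$.
\end{itemize}
In each piece, the pairs containing a given vertex $u$ take one of three forms. There are none, or they form one row, or they are the cells of one column whose rows begin with a fixed prefix. The order of these cells agrees with the order of their other endpoints.

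\paragraph{Space usage and updates.}
For each piece, we store the set of edges $xy$ by Proposition \ref{prop:tower}, with the layout that lists the bits of $y$ first. A piece with $r=c=0$ is just one bit. We bundle the pieces. If piece $i$ has $N_i$ pairs and $m_i$ edges, then $\prod_i\binom{N_i}{m_i}\le\binom Nm$. So the total space is at most $\log\binom Nm+O(\log^4n)$ bits. An edge update is one update to one piece.

\paragraph{Queries.}
Row $x$ has an edge in a column beginning with $z$ if and only if $\Count(r+|z|,zx)>0$. The number of edges in column $y$ whose row begins with $v$ is $\Count(r+c,yv)$. In either case, the possible neighbors of $u$ are the leaves of a binary trie, and one query tells us whether a subtree contains an actual neighbor. So $O(\log n)$ queries find the next neighbor within a piece. We return the smallest answer over all pieces.

\paragraph{Directed graphs.}
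Store the arcs $u\to v$ with $u<v$ as one undirected graph, and the remaining arcs as another. The out-neighbors of $u$ are its larger neighbors in the first graph and its smaller neighbors in the second. In-neighbors are symmetric. The same product inequality gives the space bound. \qed

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

The tower already counts the edges in a column. It cannot count the edges in a row, because its lower levels merge them. We will keep these edges apart by giving them tags. The tags take space, but we recover that space by using them to store the upper levels of the tower. This is a form of bits-back coding \cite{HvC93}.

Let $R=\mmax^{5/6}$. If $n\le R$, it suffices to add a degree counter for each vertex to Theorem \ref{thm:main}. So assume that $n>R$, which means that $\mmax<n^{6/5}$. We may also assume that $n$ exceeds a large constant. Set $\kappa=\lceil\frac13\log\mmax\rceil+1$.

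\paragraph{Relabeling the vertices.}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP01}. So at initialization we can fix a prime $n'\in[n,n+O(n^{0.525})]$. We relabel the vertices by a uniformly random invertible affine map modulo $n'$, and we form the pieces of Section \ref{sec:main} on $[n']$. For any two vertices and any $\Delta$,
\begin{equation}\label{eq:close}
\Pr[\text{their labels differ by less than }\Delta]\le2\Delta/(n'-1).
\end{equation}
Since $m\le N/2$, enlarging the vertex set raises $\log\binom Nm$ by $O(mn^{-0.475})=O(R)$ bits. We also choose a uniformly random $\kappa\times\kappa$ binary matrix $\Gamma$.

Call a piece \defn{tagged} if $2^r>R$ and $c\ge2\kappa$. All other pieces are stored as before.

\paragraph{Storing a tagged piece.}
Let $\ell_0=r+\kappa$ and $Q=P_{\ell_0}$, and let $p=|Q|$. The keys of $Q$ have the form $zx$, where $z$ consists of the first $\kappa$ bits of a column. Let $Z$ be the bundle of the strings $E(P_\ell,A_\ell)$ and $E(A_\ell,B_\ell)$ for $\ell\ge\ell_0$. By the proof of Proposition \ref{prop:tower}, queries and updates at these levels need only access to $Z$ and the path counts of $Q$.

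We first list $Q$ in a stable order; this is an instance of memoryless worker-task assignment \cite{BKPTW22}. For a leaf $q$ of the trie, let $W_q$ be the one-symbol string $(q)$ if $q\in Q$, and the empty string otherwise. For an internal node, let $W_u=W_{u0}\bowtie W_{u1}$, so that $|W_u|=Q[u]$. The string $W$ at the root lists each key of $Q$ once. Using the counts of $Q$, we can find any symbol $W(i)$ by descending the trie. By Lemma \ref{lem:join}, inserting or deleting one key of $Q$ makes a small change to $W$.

For $i<p$, let $Z^{(i)}$ be the $i$-th block of $\kappa$ bits of $Z$, reading zeros past its end. If $W(i)=zx$, give this key the \defn{tag}
\[
f(zx)=Z^{(i)}\oplus\Gamma z .
\]
We store a bundle of three things:
\begin{enumerate}
\item the set $\mathcal H=\{x\,f(zx)\,z:zx\in Q\}$, by Proposition \ref{prop:tower}, with the layout that moves the bits of $z$ to the front;
\item the number $|Z|$;
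\item the bits of $Z$ in the possibly empty interval $I=[p\kappa,|Z|)$, arranged by $\mu_{I,[|I|]}$.
\end{enumerate}

The keys at the last level of $\mathcal H$ have the form $z\,x\,f(zx)$, one for each key of $Q$. So $\Count$ queries on $\mathcal H$ give all counts of $Q$ and all tags, without touching $Z$. From these we can find $W(i)$, and hence any bit of $Z$. Thus all queries of Section \ref{sec:main} are still supported. In addition, the keys at level $r+\kappa$ of $\mathcal H$ have the form $x\,f(zx)$. So one query gives \emph{the number of distinct tags in row $x$}.

\begin{claim}\label{clm:tagged}
A tagged piece with $m_i$ edges takes at most $\log\binom{2^{r+c}}{m_i}+O(R+\log^2n)$ bits.
\end{claim}
\begin{proof}
Let $V=2^{r+\kappa}$. Then $V\ge2\mmax^{7/6}$, so $p\le m_i\le V/2$ and $p^2/V\le R$. We have
\[
\binom{2^\kappa V}{p}\le2^{p\kappa}\frac{V^p}{p!}
=2^{p\kappa}\binom Vp\prod_{t<p}\frac1{1-t/V}
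\le2^{p\kappa}\binom Vp e^{p^2/V}.
\]
The piece therefore takes at most $\log\binom Vp+\max\{|Z|,p\kappa\}+O(R+\log^2n)$ bits. If the maximum is $|Z|$, the claim follows from Lemmas \ref{lem:count} and \ref{lem:subset}. Otherwise it follows from
\[
\binom Vp2^{p\kappa}\le\binom{2^\kappa V}{p}\le\binom{2^{r+c}}{p}\le\binom{2^{r+c}}{m_i},
\]
where we use $c\ge2\kappa$ and $p\le m_i\le2^{r+c}/2$.
\end{proof}

\paragraph{Degree queries.}
We estimate the degree of $u$ by a sum over the pieces. A piece in which $u$ lies on the column side contributes its exact number of edges at $u$. A tagged piece in which $u$ is a row contributes the number of distinct tags in that row. Other pieces contribute zero.

Call $u$ \defn{bad} if the estimate is wrong. For each bad vertex, we store the pair consisting of the vertex and its error in one more instance of Proposition \ref{prop:tower}. This costs $O(\log n)$ bits per pair, and it makes all degree queries exact.

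\begin{claim}\label{clm:bad}
The expected number of bad vertices is $O(R\log^2n)$.
\end{claim}
\begin{proof}
A bad vertex $u$ falls into one of three cases.
\begin{itemize}
\item It is a row of a piece with $2^r\le R$. There are $O(R\log^2n)$ such vertices.
\item It is an endpoint of an edge in a piece with $c<2\kappa$. In either kind of piece, the labels of the two endpoints differ by less than $2^{c+1}\le2^{2\kappa}$. By \eqref{eq:close} and $n>R$, a given edge has this property with probability $O(\mmax^{-1/6})$. This case accounts for $O(R)$ vertices in expectation.
\item It is a row of a tagged piece, and two of its edges there have either the same $z$, or different $z$'s and the same tag.
\end{itemize}
For the last case, fix two neighbors of $u$. If their edges share a piece, a row, and a value of $z$, then their labels differ by less than $2^{c-\kappa}\le n'/2^\kappa$. By \eqref{eq:close}, this has probability $O(2^{-\kappa})$.

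Now condition on the relabeling, and suppose that the two edges have values $z\ne z'$. By history independence, $Z$ and $W$ are functions of the relabeled graph, and so they are independent of $\Gamma$. The two tags agree only if $\Gamma(z\oplus z')$ takes one particular value, which has probability $2^{-\kappa}$.

A vertex of degree $d$ thus falls into the last case with probability at most
\[
\min\{1,O(d^22^{-\kappa})\}=O(d\,2^{-\kappa/2}).
\]
The sum over all vertices is $O(m\cdot\mmax^{-1/6})=O(R)$.
\end{proof}

Summing Claim \ref{clm:tagged} over the pieces as in Section \ref{sec:main}, and adding the stored errors, gives the space bound of Theorem \ref{thm:degree}.

\paragraph{Insertions and deletions.}
An update to a tagged piece changes $Q$ in at most one key, and it makes small changes to $Z$ and $W$. We compute all of these from the old memory. Only $\polylog n$ indices $i$ have a new symbol $W(i)$ or a new block $Z^{(i)}$, including the blocks that lose bits when $Z$ shrinks. We compute the new tags for these indices. All other keys keep their tags, so $\polylog n$ insertions and deletions bring $\mathcal H$ up to date. The endpoints of $I$ move by $\polylog n$, so Lemma \ref{lem:match} gives a small change to the remaining bits of $Z$.

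For an update to any piece, the error can change only at the two endpoints of the edge and at the rows whose tags we modify. We query the degrees of these $\polylog n$ vertices before writing anything. Afterward we compute their new estimates and store their new errors. The total time is $\polylog n$ in the worst case. \qed

\section{Open Questions and Directions for Future Work}

\begin{enumerate}
\item \textbf{Degrees with polylogarithmic redundancy.} Can Theorem \ref{thm:main} be extended to degree queries? We do not know the answer even for static graphs. The basic case is to store an $n\times n$ bit matrix in $n^2+\polylog n$ bits, with fast access to its entries, its row sums, and its column sums.

\item \textbf{Faster operations.} Constant time is impossible in general \cite{FM13}. Can redundancy $m^{1-\Omega(1)}$ be combined with, say, $O(\log^2n)$ time per operation?

\item \textbf{Cyclic search patterns.} For a set of triples $(a_1,a_2,a_3)$, the tower can search by $(a_1,a_2)$ and by $(a_2,a_3)$. Can one also search by $(a_1,a_3)$, with polylogarithmic time and redundancy?
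\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:match}}\label{app:adapter}

The construction is a variant of the deterministic adapter of \cite{LLYZ23}. Consider the binary tree whose nodes at depth $i$ are the residue classes modulo $2^i$ within $[2^\lambda]$. Its leaves are single integers. For a node $C$, let
\[
\delta(C)=|I\cap C|-|J\cap C|,
\]
which can be computed in $\poly(\lambda)$ time. An interval of size $t$ meets each class modulo $2^i$ in $\lfloor t/2^i\rfloor$ or $\lceil t/2^i\rceil$ elements, so $\delta(C)\in\{-1,0,1\}$. The root has value $0$, and the value of an internal node is the sum of the values of its children.

A node with nonzero value thus has one child with the same value and one child with value $0$. Following the nonzero children leads to a leaf, which we call the \defn{end} of the node. We create pairs as follows. A leaf in $I\cap J$ is paired with itself. A node whose children have values $+1$ and $-1$ pairs the ends of these children.

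Walk up from a leaf in $I\setminus J$. The values remain $+1$ until the first node of value $0$, and the leaf is paired there and nowhere else. The same holds, with signs reversed, for a leaf in $J\setminus I$. So the pairs form a bijection from $I$ to $J$, and a partner is found by one ascent and one descent.

Each node $C$ creates at most one pair, which depends only on $I\cap C$ and $J\cap C$. A node disjoint from $X$ therefore creates the same pair for $(I',J')$ as for $(I,J)$. At most $(\lambda+1)|X|$ nodes meet $X$, and we list their pairs. \qed

\section{Proof of Lemma \ref{lem:sums}}\label{app:sums}

\paragraph{Binomial coefficients.}
Let $b=s+10$. We can compute $\ln z!$ to additive error $2^{-b}$ in $\poly(L)$ time for any $z\le2^L$. For $z<b$ we compute $z!$ exactly. For $z\ge b$ we use $b$ terms of Stirling's series, whose error is at most the first omitted term (see \cite[Chapter 4]{BZ10}). Combining three such values and exponentiating proves part 1.

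\paragraph{Reduction to one-sided sums.}
The ratio $q_{j+1}/q_j$ is a decreasing rational function of $j$ on the support, so binary search finds a mode $j^*$. Set
\[
x_1=p_0-j^*,\qquad x_2=a-j^*,\qquad x_3=j^*,\qquad x_4=p_1-a+j^*,
\]
and let $\nu$ be the smallest of these four numbers. Since $j^*$ is a mode,
\begin{equation}\label{eq:mode}
x_1x_2\le(x_3+1)(x_4+1),\qquad x_3x_4\le(x_1+1)(x_2+1).
\end{equation}
Let $\rho(t)=q_{j^*+t}/q_{j^*}$. Then $\sum_{i<j}q_i$ is the quotient of a partial sum of $\rho$ by the full sum, and the full sum is at least $1$. It suffices to approximate the sums $\sum_{0\le t<t_0}\rho(t)$ and $\sum_{0\le t<t_0}\rho(-t)$ to within $2^{-b}$, for any given $t_0$. The two tasks are exchanged by swapping $(x_1,x_2)$ with $(x_3,x_4)$, so we treat the first.

If $x_1x_2=0$, then $\rho(t)=0$ for all $t\ge1$. Otherwise, within the support, $\rho(t)=\prod_{i<t}r_i$, where
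\begin{equation}\label{eq:ratio}
r_i=r_0\cdot\frac{(1-i/x_1)(1-i/x_2)}{\bigl(1+\frac i{x_3+1}\bigr)\bigl(1+\frac i{x_4+1}\bigr)},\qquad
r_0=\frac{x_1x_2}{(x_3+1)(x_4+1)}\le1 .
\end{equation}
Keeping only the factor that corresponds to $\nu$ gives $r_i\le1/\bigl(1+\frac i{\nu+1}\bigr)$.

\paragraph{The case $\nu<100b$.}
For $i\ge\nu+1$ we have $r_i\le1/2$. The terms with $t\ge\nu+b+2$ therefore sum to at most $2^{-b}$. We compute the first $O(b)$ terms exactly.

\paragraph{The case $\nu\ge100b$.}
Let $\Delta=\lceil4\sqrt{b\nu}\rceil\le\nu/2$. For $i<\Delta$ we have $r_i\le2^{-i/(\nu+1)}$, and so
\[
\rho(\Delta)\le2^{-\Delta(\Delta-1)/(2\nu+2)}\le2^{-2b}.
\]
There are at most $2^L+1$ nonzero terms, and they are non-increasing. So the terms with $t\ge\Delta$ sum to at most $2^{-b-1}$, and we may assume that $t_0\le\Delta$.

By \eqref{eq:mode}, we have $r_0\ge(\nu/(\nu+1))^4\ge1-4/\nu$. So for $i<\Delta$, equation \eqref{eq:ratio} expresses $\ln r_i$ as a signed sum of five terms $\ln(1+z)$. In each term, $z$ is an affine function of $i$ with rational coefficients, and $|z|\le1/2$. It follows that $|\ln r_i|\le8(i+1)/\nu$, and hence that $|\ln\rho(t)|\le8\Delta^2/\nu=O(b)$ for $t\le\Delta$.

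Truncate the five logarithmic series at degree $4b$, and sum over $i<t$ by Faulhaber's formula for sums of powers. This gives a polynomial $g$ with
\[
|g(t)-\ln\rho(t)|\le5\cdot2^L\cdot2^{-4b}\le2^{-3b}\qquad(0\le t\le\Delta).
\]
Since $|g(t)|=O(b)$, the first $O(b)$ terms of the exponential series approximate $e^{g(t)}$ to within $2^{-3b}$. As $\rho(t)\le1$, we obtain a polynomial in $t$ that is within $3\cdot2^{-3b}$ of $\rho(t)$ on this range. It has degree $O(b^2)$, and its rational coefficients have $\poly(L)$ bits. We sum it exactly over $t<t_0$, again by Faulhaber's formula. The resulting error is at most $3\cdot2^{L-3b}\le2^{-b-1}$, which completes the proof. \qed

\end{document}
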